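\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Wasserstein contraction of the TCP window size process\\
  from a Poisson clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
  The TCP window size process grows at unit speed and is multiplied by a
  random factor $Q\in[0,1)$ at rate $x+a$, where $x$ is its position.
  Chafa\"\i, Malrieu and Paroux proved that it contracts the $W_1$
  Wasserstein distance at exponential rate $a(1-\dE Q)$. We give a short
  proof, which uses neither a coupled process nor a differential inequality.
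  The jumps are driven by a Poisson clock of constant rate, and the product
  rule shows that each ring of the clock is a contraction. The same one-step
  estimate gives their strong ergodicity theorem, with a better constant,
  and a bound of order $1/t$ when $a=0$.
\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 60J25 ; 60K30 ; 90B18}

\section{Introduction}

A TCP connection enlarges its congestion window steadily, and cuts it by a
fraction whenever a loss is detected. Scaling limits of this rule
\cite{DGR,GRZ} are piecewise deterministic Markov processes on $[0,\infty)$.
We consider the family with infinitesimal generator
\begin{equation}\label{eq:L}
  L_af(x)=f'(x)+(x+a)\int_0^1\bigl(f(hx)-f(x)\bigr)\,H(dh),
\end{equation}
where $a\geq0$ and $H$ is a probability measure on $[0,1)$. The network model
is the case $a=0$. The modified process with $a>0$ is studied by Chafa\"\i,
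Malrieu and Paroux \cite{CMP}, whose main theorem on the continuous time
dynamics is an exponential contraction of the $W_1$ distance.

Their proof introduces a Markov process on $[0,\infty)^2$ with the right
marginals. Its generator is applied to $|x-y|$, with two cases according to
the sign of $hx-y$, and the resulting differential inequality is integrated.
Their bound uniform in the initial law needs a second argument, based on a
Riccati equation for the mean. The same coupling is used in \cite{BCGMZ} to
reach exponential rates for $a=0$. Coupling generators also underlie the
general criteria of Villemonais \cite{Vil} for pure jump processes and of
Fournier and Perthame \cite{FP} for a truncated distance. Cloez \cite{Cloez}
differentiates the semigroup instead, and obtains a Feynman--Kac formula for
the gradient. That formula requires stochastic monotonicity, which generally
fails for \eqref{eq:L}.

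Our aim is to show that \eqref{eq:L} is no harder than the model with constant
jump rate. For that model, it is observed in \cite[Theorem 4.1]{CMP} that each
jump contracts by a fixed factor on average, so that it suffices to evaluate
the generating function of a Poisson variable. We reduce \eqref{eq:L} to this
situation by letting a clock of large constant rate propose the jumps. All
that remains is to bound the effect of one proposal, and this takes one
identity and the triangle inequality.

The tools are classical. The clock is Jensen's uniformization \cite{Jensen},
or thinning \cite{LS}; see \cite{LTT} for piecewise deterministic processes.
Reducing the contraction of a kernel to the case of Dirac masses is standard,
see \cite{Ollivier}. Perthame and Ryzhik \cite{PR} treat the constant rate
equation by estimating the same norm as we do. Our identity
\eqref{eq:product} plays the part of the generator computation of \cite{CMP},
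and its three terms are finite difference analogues of those obtained in
\cite{Cloez} by differentiating the jump part of the generator. The
contribution of this note is their combination, together with the bound of
Theorem~\ref{th:logistic}, which I have not found in the literature.

Section~\ref{se:results} fixes the notation and states the results.
Section~\ref{se:chain} describes the clock and estimates one step, and
Section~\ref{se:continuous} deduces the theorems. Statements of \cite{CMP} are
numbered as in its arXiv version, and none of them is used in the proofs.

\section{Notations and main results}\label{se:results}

Let $Q$ have law $H$, and put $\kappa=1-\dE Q\in(0,1]$. Started at $z$, the
process generated by \eqref{eq:L} follows the path $s\mapsto z+s$ until the
first point of a Poisson process of intensity $z+s+a$. It is then multiplied
by an independent copy of $Q$ and starts afresh. In particular
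$X_t\leq X_0+t$. We write $P_t$ for its transition kernel.

For two laws $\alpha,\beta$ on $[0,\infty)$ with finite first moment,
$W_1(\alpha,\beta)$ is the minimum of $\int|x-y|\,\Pi(dx,dy)$ over the
couplings $\Pi$ of $\alpha$ and $\beta$. By the Kantorovich--Rubinstein
theorem \cite[Theorem 1.14]{Villani}, it is a norm of the difference:
\[
  W_1(\alpha,\beta)=\|\alpha-\beta\|,
  \qquad\text{where}\qquad
  \|m\|=\sup\Bigl\{\int f\,dm\ :\ f\text{ is 1-Lipschitz}\Bigr\}.
\]
This norm is invariant under translations, and $\|\delta_x-\delta_y\|=|x-y|$.
If $M$ is a Markov kernel such that $\alpha M$ and $\beta M$ have finite first
moment, the triangle inequality gives, for any coupling $\Pi$ of $\alpha$ and
$\beta$,
\begin{equation}\label{eq:mix}
  W_1(\alpha M,\beta M)\leq\int W_1(\delta_xM,\delta_yM)\,\Pi(dx,dy).
\end{equation}

The first statement is \cite[Theorem 2.3]{CMP}.

\begin{thm}[Wasserstein exponential ergodicity]\label{th:main}
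  Let $a>0$, and let $X$ and $Y$ be generated by \eqref{eq:L}, with $X_0$ and
  $Y_0$ integrable. Then, for all $t>0$,
  \[
    W_1(\cL(X_t),\cL(Y_t))\leq e^{-a\kappa t}\,W_1(\cL(X_0),\cL(Y_0)).
  \]
  In particular, the invariant law $\mu$ satisfies
  $W_1(\cL(X_t),\mu)\leq e^{-a\kappa t}\,W_1(\cL(X_0),\mu)$.
\end{thm}

Its proof discards a quadratic term. Keeping that term gives a bound which is
also informative for large initial distances and for $a=0$. Set
\[
  \psi(t)=\kappa\int_0^te^{a\kappa s}\,ds=
  \begin{cases}
    (e^{a\kappa t}-1)/a&\text{if }a>0,\\
    \kappa t&\text{if }a=0.
  \end{cases}
\]

\begin{thm}[Logistic bound and strong ergodicity]\label{th:logistic}
  Let $a\geq0$ and $t>0$, and let $X$ and $Y$ be generated by \eqref{eq:L}.
  If $X_0$ and $Y_0$ are integrable and $w=W_1(\cL(X_0),\cL(Y_0))$, then
  \begin{equation}\label{eq:logistic}
    W_1(\cL(X_t),\cL(Y_t))\leq\frac{w}{e^{a\kappa t}+\psi(t)\,w}.
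  \end{equation}
  For arbitrary initial laws, $X_t$ and $Y_t$ are integrable and
  $W_1(\cL(X_t),\cL(Y_t))\leq1/\psi(t)$.
\end{thm}

The last bound contains the strong ergodicity theorem
\cite[Theorem 2.4]{CMP}, and improves it by a factor $2$. Indeed, for $0<s<t$
and $d=\sqrt\kappa$, we have $\psi(t)\geq\kappa s\,e^{a\kappa(t-s)}$ and
$\kappa s\geq d\tanh(ds)$, so that
\[
  \frac1{\psi(t)}\leq\frac{e^{a\kappa s}}{d\tanh(ds)}\,e^{-a\kappa t}.
\]

\subsubsection*{Further remarks}

The constants are sharp in small time. Fix $x\geq0$ and let $t\to0$. Starting
from $x$, one jump occurs before time $t$ with probability $(x+a)t+O(t^2)$,
and several with probability $O(t^2)$. Hence
$\dE_xX_t=x+t-\kappa x(x+a)t+O(t^2)$, and
\begin{equation}\label{eq:sharp}
  W_1(\delta_xP_t,\delta_0P_t)\geq\dE_xX_t-\dE_0X_t
  =x-\kappa x(x+a)t+O(t^2).
\end{equation}
This agrees with \eqref{eq:logistic} to first order in $t$. Taking $x$ small
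shows that Theorem~\ref{th:main} fails with any rate larger than $a\kappa$;
compare \cite[Section 4]{Cloez}.

For $a=0$ and $H=\delta_h$, the bound \eqref{eq:logistic} reads
$w/(1+(1-h)tw)$. In \cite[Theorem 2.5]{CMP}, a bound of this form is stated
for their coupling with $1+h$ in place of $1-h$. Their argument gives that
better constant for starting points with $hx\leq y\leq x/h$, but
\eqref{eq:sharp} shows that it cannot hold for all starting points.

We do not recover the exponential rate of \cite{BCGMZ} for $a=0$. Nor do we
revisit the results of \cite{CMP} on the chain of post-jump positions, whose
contraction is immediate from its autoregressive form.

\section{Uniformized chain}\label{se:chain}

Fix $\lambda>a$, and set $p(x)=(x+a)/\lambda$ and $\eps=\kappa/\lambda$. On
the interval $I=[0,\lambda-a]$ we have $0\leq p\leq1$, so that
\[
  \delta_xJ=(1-p(x))\,\delta_x+p(x)\,\dE\,\delta_{Qx}
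\]
defines a Markov kernel $J$ on $I$. Moreover $L_af=f'+\lambda(Jf-f)$ on $I$.

Thus, \emph{if $x+t\in I$, the process started at $x$ is obtained on $[0,t]$
by moving at unit speed and applying $J$ at each ring of an independent
Poisson clock of rate $\lambda$.} Indeed, this motion stays in $I$ up to time
$t$. Along a path $s\mapsto z+s$, the rings are accepted independently with
probability $p(z+s)$, so the accepted ones form a Poisson process of intensity
$z+s+a$ (thinning, \cite{LS}). After the first of them, the clock starts
afresh. This is the dynamics described in Section~\ref{se:results}.

\begin{lem}[One ring of the clock]\label{le:step}
  If $\alpha$ and $\beta$ are laws on $I$ and $w=W_1(\alpha,\beta)$, then
  \[
    W_1(\alpha J,\beta J)\leq w\,\bigl(1-\eps(a+w)\bigr).
  \]
\end{lem}

\begin{proof}
  For $y\leq x$ in $I$, the product rule for differences gives
  \begin{equation}\label{eq:product}
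    \delta_xJ-\delta_yJ=\dE\Bigl[(1-p(x))(\delta_x-\delta_y)
    +p(x)(\delta_{Qx}-\delta_{Qy})
    +(p(x)-p(y))(\delta_{Qy}-\delta_y)\Bigr].
  \end{equation}
  Taking norms term by term,
  \[
    \|\delta_xJ-\delta_yJ\|
    \leq(x-y)\Bigl[1-p(x)+p(x)(1-\kappa)+\frac{\kappa y}{\lambda}\Bigr]
    =(x-y)\bigl(1-\eps(a+x-y)\bigr).
  \]
  The right-hand side is a concave function of $|x-y|$. Apply \eqref{eq:mix}
  with an optimal coupling, and then Jensen's inequality.
\end{proof}

\section{Continuous time process}\label{se:continuous}

\subsection{The modified TCP process}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Fix $x,y\geq0$, take $\lambda\geq\max(x,y)+t+a$, and let $N$ be the number
  of rings of the clock in $[0,t]$. Given the clock, the laws of the processes
  started at $x$ and at $y$ undergo the same translations, which preserve
  their distance, and $N$ applications of $J$. Let $w_k$ be their distance
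  after the $k$-th ring, with $w_0=|x-y|$. By Lemma~\ref{le:step}, and by the
  triangle inequality for the average over the clock,
  \begin{equation}\label{eq:rec}
    w_k\leq w_{k-1}\bigl(1-\eps(a+w_{k-1})\bigr)
    \qquad\text{and}\qquad
    W_1(\delta_xP_t,\delta_yP_t)\leq\dE\,w_N.
  \end{equation}
  In particular $w_N\leq(1-\eps a)^N|x-y|$. Since $N$ is Poisson with mean
  $\lambda t$,
  \[
    W_1(\delta_xP_t,\delta_yP_t)\leq|x-y|\,\dE\bigl[(1-\eps a)^N\bigr]
    =|x-y|\,e^{-\lambda t\eps a}=|x-y|\,e^{-a\kappa t}.
  \]
  General initial laws follow from \eqref{eq:mix} with an optimal coupling.
  For the last assertion, take $Y_0$ of law $\mu$, which is integrable by
  Remark~\ref{re:mu} below.
\end{proof}

\subsection{Strong ergodicity and the real TCP process}

\begin{proof}[Proof of Theorem~\ref{th:logistic}]
  The inequalities \eqref{eq:rec} hold for every $a\geq0$. Since
  $1-u\leq1/(1+u)$ for $u\geq0$, they give $w_k\leq\phi(w_{k-1})$ with the
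  increasing function $\phi(w)=w/(1+\eps a+\eps w)$. Iterating the relation
  $1/\phi(w)=(1+\eps a)/w+\eps$, we get
  \[
    W_1(\delta_xP_t,\delta_yP_t)\leq
    \dE\left[\frac{w_0}{(1+\eps a)^N
        +w_0\,\eps\sum_{j=0}^{N-1}(1+\eps a)^j}\right].
  \]
  Let $\lambda\to\infty$. Then $\eps\to0$ and $\eps N\to\kappa t$ in
  probability, so the denominator tends to $e^{a\kappa t}+w_0\psi(t)$ in
  probability. The fraction is at most $w_0$, and bounded convergence proves
  \eqref{eq:logistic} for Dirac masses. The bound is concave in $w$, so
  \eqref{eq:mix} and Jensen's inequality extend it to integrable initial
  values.

  Finally, \eqref{eq:logistic} gives
  $W_1(\delta_xP_t,\delta_yP_t)\leq1/\psi(t)$ for all $x$ and $y$. Taking
  $y=0$ shows that $\dE_xX_t\leq t+1/\psi(t)$ for all $x$. Hence $X_t$ and
  $Y_t$ are integrable whatever the initial laws, and \eqref{eq:mix} with any
  coupling of these laws concludes the proof.
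\end{proof}

\begin{rem}[Invariant law]\label{re:mu}
  By Theorem~\ref{th:logistic}, any invariant law has a finite first moment.
  For $a>0$, existence and uniqueness also follow from the above. The map
  $\alpha\mapsto\alpha P_1$ is a strict contraction of the complete space of
  laws with finite first moment, so it has a unique fixed point $\mu$. Each
  $\mu P_t$ is again a fixed point, and therefore equals $\mu$.
\end{rem}

\end{document}
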